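# Power-law decay of Fibonacci steady states in a driven integrable quantum system

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transverse field Ising chain driven by a fast Fibonacci sequence of pulses of duration $T$ is known to settle into a nonequilibrium steady state. We derive the exact law by which this state decays. In the limit $T\to0$ with $T^2\ln N$ fixed, where $N$ is the number of pulses, the local state at almost all instants is a generalized Gibbs ensemble. The polarization of the mode $k$ in this ensemble falls as $N^{-(2/\pi)T^2|\Delta h|\sin k}$, where $\Delta h$ is the difference between the two fields. The Fibonacci instants are exceptional. There the rotation axis follows a Cauchy law, and the residual energy tends to half of its infinite temperature value. We also prove an explicit power-law bound on the time-averaged polarization which holds at every frequency.

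---

Whether a closed quantum system heats up under a drive depends on the conservation laws that the drive leaves intact. Generic periodically driven systems approach an infinite temperature ensemble (ITE) [1]. Free fermions instead reach a periodic generalized Gibbs ensemble [2], but they lose this protection when the drive is random [3]. The Fibonacci sequence lies between these two kinds of drive. It has been studied for two-level systems [4,5] and for disordered spin chains [6].

For the Ising chain, Maity, Bhattacharya, Dutta and Sen [7] found a nonequilibrium steady state (NESS) at high frequency. They estimated that its rotation axis moves by an angle $\epsilon$ after about $G^{\epsilon c/T^2}$ pulses, where $G=(1+\sqrt5)/2$ and $c$ is an undetermined constant. Later work points in two directions. For a related protocol, Nandy, Sen and Sen [8] found numerically a state different from the ITE at very late Fibonacci instants. Ghosh, Bhattacharjee and Bandyopadhyay [9] found numerically that the NESS of Ref. [7] heats up, roughly as $\ln N$, and traced the onset to a breakdown of the high frequency expansion. Pilatowsky-Cameo, Dag, Ho and Choi [10] proved that time averages are Haar distributed for almost every pair of pulses, assuming that these averages converge. Their theorem gives no rate, and they observed power laws numerically. To our knowledge, the relaxation law itself has not been derived.

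In this paper we obtain that law in closed form, across the whole passage from the NESS to the ITE. It shows that the behaviors seen in Refs. [8] and [9] occur in the same system, at different instants. The proofs are given in the Supplemental Material.

We use the model of Ref. [7] in the thermodynamic limit. Each momentum $0<k<\pi$ is a two-level system with

$$H_k^{A/B}=\mathbf h_k^{A/B}\cdot\boldsymbol\sigma,\qquad \mathbf h_k^{A/B}=(\sin k,\;0,\;h_{A/B}-\cos k).\tag{1}$$

We write $E_k^{A/B}=|\mathbf h_k^{A/B}|$ and $\Delta h=h_B-h_A\neq0$. The pulses $U_{A/B}=e^{-iTH_k^{A/B}}$ are applied in the order $ABAABABA\cdots$. After $N$ pulses the evolution operator is $U_k(N)$ and the Bloch vector is $\mathbf r_k(N)$, with an arbitrary initial value $\mathbf r_k$. Up to a constant, every local fermion bilinear has the expectation value

$$Q(N)=\int_0^\pi\frac{dk}{2\pi}\;\mathbf o_k\cdot\mathbf r_k(N)\tag{2}$$

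for some bounded $\mathbf o_k$. In the ITE, $Q=0$.

We first ask whether a NESS can last forever. The relevant parameter is

$$\kappa_k=\frac{|\sin(TE_k^A)\sin(TE_k^B)|}{E_k^AE_k^B}\,|\Delta h|\sin k,\tag{3}$$

where $-\kappa_k^2$ is the Sutherland invariant [4].

**Result 1.** *There is an absolute constant $C$ such that, for all $T,h_A,h_B,k$ and $N$,*

$$\Big|\frac1N\sum_{j<N}\mathbf r_k(j)\Big|\le C\,N^{-\kappa_k^2/64}.\tag{4}$$

The function $\kappa_k$ has finitely many zeros, unless one field vanishes and $T$ is a multiple of $\pi$. Outside that case, the time average of every $Q$ tends to zero. By Wick's theorem, the only possible limit of the local fermionic state as $N\to\infty$ is then the ITE. Equation (4) concerns only the first moment. Unlike the theorem of Ref. [10], however, it holds for every non-commuting pair of pulses and does not assume convergence.

We now turn to high frequencies, where the exponent can be found exactly. Let $\bar h=h_A/G+h_B/G^2$ be the mean field, and define

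$$\mathbf h_k=(\sin k,0,\bar h-\cos k)=E_k\mathbf e_k,\qquad \mathbf e_k^\perp=\hat y\times\mathbf e_k,\qquad \gamma_k=\frac2\pi|\Delta h|\sin k,\tag{5}$$

with $|\mathbf e_k|=1$. We assume $\bar h\ne0$, so that the band $E_k$ is not flat. We take the limit

$$T\to0,\qquad N\to\infty,\qquad T^2\ln N\to s\in(0,\infty).\tag{6}$$

**Result 2.** *In the limit (6), $N^{-1}\sum_{j<N}[Q(j)-Q_s]^2\to0$, where*

$$Q_s=\int_0^\pi\frac{dk}{2\pi}\;e^{-\gamma_ks}\,(\mathbf o_k\cdot\mathbf e_k)(\mathbf e_k\cdot\mathbf r_k).\tag{7}$$

Thus the instantaneous value of $Q$ is close to $Q_s$ at all but a vanishing fraction of the instants. The local state is the generalized Gibbs ensemble of the mean Hamiltonian, with occupations $\frac12(1+N^{-\gamma_kT^2}\mathbf e_k\cdot\mathbf r_k)$.

If the chain starts in the ground state of $H^A$, the two branches of the residual energy are

$$\varepsilon^{A/B}_{res}(s)=\varepsilon_\infty-\int_0^\pi\frac{dk}{2\pi}\,e^{-\gamma_ks}\,\frac{(\mathbf h_k^{A/B}\cdot\mathbf e_k)(\mathbf h_k^A\cdot\mathbf e_k)}{E_k^A},\qquad \varepsilon_\infty=\int_0^\pi\frac{dk}{2\pi}E_k^A.\tag{8}$$

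As $s\to0$, these reduce to the high frequency steady values of Ref. [7]. The first correction is linear in $T^2\ln N$, which accounts for the logarithmic heating of Ref. [9] and fixes its slope. At large $s$, the modes near $k=0$ and $\pi$ dominate. For $|\bar h|\neq1$ they give

$$\varepsilon_\infty-\varepsilon^A_{res}(s)\simeq\frac{\max(|h_A|,1)}{2|\Delta h|\,s}.\tag{9}$$

Each mode therefore relaxes as a power of $N$, while the energy relaxes as $1/\ln N$.

The Fibonacci instants are among the exceptions that Result 2 allows.

**Result 3.** *If the limit (6) is taken along Fibonacci numbers $N$, then*

$$Q(N)\to\int_0^\pi\frac{dk}{2\pi}\Big[\frac{1+e^{-2\gamma_ks}}2(\mathbf o_k\cdot\mathbf e_k)(\mathbf e_k\cdot\mathbf r_k)+\frac{1-e^{-2\gamma_ks}}2(\mathbf o_k\cdot\mathbf e_k^\perp)(\mathbf e_k^\perp\cdot\mathbf r_k)\Big].\tag{10}$$

*In this limit the axis of $U_k(N)$ lies in the $xz$ plane. Over momenta near $k$, its angle from $\mathbf e_k$, taken modulo $\pi$, has the Cauchy distribution of half-width $\gamma_ks$.*

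If the angle $\epsilon$ of Ref. [7] is read as this half-width, the constant there is $c=1/(\gamma_k\ln G)$. As $s\to\infty$, Eq. (10) gives $\varepsilon^A_{res}\to\varepsilon_\infty/2$ for all values of the fields. A chain that looks infinitely hot at almost all instants thus recovers half of its initial energy at the Fibonacci instants.

The mechanism is as follows. The operators at consecutive Fibonacci instants almost commute, so they share an axis, and their angles obey $\theta_{n+1}\simeq\theta_n+\theta_{n-1}$. This map is chaotic on a torus of area $\pi^2$. Occasionally both angles come close to zero modulo $\pi$, and the small commutator then matters. If $a$ and $b$ are the expanding and contracting coordinates of such a passage, the axis turns by an angle $\chi$ with $\cot\chi=\pm ab/\kappa_k$. Counting passages by area gives jumps at the rate

$$\frac{2\kappa_k}{\pi^2}\,\frac{d\chi}{\sin^2\chi}\quad\text{per unit of }\ln N,\qquad |\chi|<\frac\pi2,\tag{11}$$

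where $\kappa_k\simeq T^2|\Delta h|\sin k$. Each jump projects the time-averaged spin operator on the new axis, which multiplies its complex amplitude by $e^{i\chi}\cos\chi$. Integrating $1-e^{i\chi}\cos\chi$ against (11) gives the exponent $2\kappa_k/\pi$.

The constant can be checked by an independent heuristic argument, which is not used in the proof. The $m$th Fourier peak of the drive has relative amplitude $|\sin(\pi m/G)|/(\pi|m|)$. When it is resonant with the gap $2E_k$, it couples the two levels with strength $g_m=T|\Delta h|\sin k/(\pi|m|)$. It then depolarizes a Lorentzian window of area $\pi g_m$ in $E_k$. The resonant energies are spread with density $T/\pi$ per value of $m$. Summing over $0<|m|\lesssim N$ gives $\gamma_kT^2\ln N$, in agreement with Eq. (7).

In summary, the Fibonacci NESS is the $s\to0$ end of an explicit family of ensembles that terminates in the ITE. For the parameters of Ref. [7], $T=2\pi/500$ and $\Delta h=9$, the exponent is $\gamma_kT^2\approx9\times10^{-4}\sin k$, which explains why the state appeared stationary.

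We conclude with the limits of these results. Results 2 and 3 hold in the limit (6), taken after the thermodynamic limit. They do not resolve the onset of heating at times that are powers of $1/T$ [9]. For $N\to\infty$ at fixed $T$ we have proved only Eq. (4), whose exponent is of order $T^4$ rather than $T^2$.

---

# Supplemental Material on "Power-law decay of Fibonacci steady states in a driven integrable quantum system"

## I. The model and the invariant of the Fibonacci recursion

We identify $-i\sigma_x,-i\sigma_y,-i\sigma_z$ with the quaternion units, so that $U_{A/B}=\exp(T\mathbf h^{A/B})$. The label $k$ is often omitted. For a unit quaternion $V$, let $D(V)$ be the rotation $x\mapsto V^{-1}xV$. Then $\mathbf o\cdot\mathbf r(N)=\mathbf r\cdot D(U(N))\mathbf o$. The orthogonal projector on a vector $x$ is denoted by $P_x$.

Let $L_n=F_{n+1}$, where $F_1=F_2=1$ are the first Fibonacci numbers. The drive obeys [7]

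$$V_0=U_B,\quad V_1=U_A,\quad V_{n+1}=V_{n-1}V_n,\qquad U(L_n+j)=U(j)V_n\quad(n\ge1,\ 0\le j<L_{n-1}).\tag{S1}$$

We call $n$ the generation. We write $D_n=D(V_n)$, and $v_n$ for the vector part of $V_n$. Note that $|(D_n-1)x|=2|v_n\times x|$.

The commutator $K_n=V_nV_{n-1}V_n^{-1}V_{n-1}^{-1}$ satisfies $K_{n+1}=K_n^{-1}$, by substitution of (S1). This is Nielsen's form of the Sutherland invariant [4,11]. Moreover,

$$2v_{n-1}\times v_n=V_{n-1}V_n-V_nV_{n-1}=(1-K_n)V_{n+1},\qquad v_{n-1}\times v_{n+1}=V_{n-1}(v_{n-1}\times v_n).\tag{S2}$$

Hence the cross product of any two of $v_{n-1},v_n,v_{n+1}$ has length $\kappa=|v_0\times v_1|$, which is Eq. (3).

For small $T$, write $v_0\times v_1=-\kappa\eta$ with $\eta=\pm\hat y$. We have $V_2=1+O(T)$, and $1-K_{n+1}$ is the conjugate of $1-K_n$. Therefore, uniformly in $n$,

$$v_{n-1}\times v_n=(-1)^n\kappa\,[\eta+O(T)]\,V_{n+1},\qquad \hat y\cdot v_{n+1}=O(T).\tag{S3}$$

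The second relation is the scalar part of the first.

## II. Calculation of the time average at an arbitrary frequency

Let $M_n=L_n^{-1}\sum_{j<L_n}D(U(j))$. For any vector $x$, the sequence $x_n=M_nx$ obeys the recursion used in Ref. [10],

$$x_{n+1}=p_nx_n+q_nR_nx_{n-1},\qquad p_n=\frac{L_n}{L_{n+1}},\quad q_n=1-p_n,\tag{S4}$$

with $R_n=D_n$ and $p_n,q_n\in[1/3,2/3]$. We will also need (S4) for other orthogonal maps $R_n$. In all cases $\max(|x_n|,|x_{n-1}|)$ cannot increase.

Define the defect $d_n=x_n-R_nx_{n-1}$. Equation (S4) gives

$$x_{n+1}-x_n=-q_nd_n,\qquad (R_n-1)x_n=-q_{n-1}R_nd_{n-1}-d_n,\qquad (R_{n+1}-1)x_n=-q_nd_n-d_{n+1}.\tag{S5}$$

Since $L_n+L_{n-1}/G=G^n$, the quantity

$$W_n=G^{-n}\big(L_n|x_n|^2+G^{-1}L_{n-1}|x_{n-1}|^2\big)$$

is a weighted mean of $|x_n|^2$ and $|x_{n-1}|^2$. The identity $|x_{n+1}|^2=p_n|x_n|^2+q_n|x_{n-1}|^2-p_nq_n|d_n|^2$ yields

$$W_n-W_{n+1}=G^{-n-1}L_{n+1}\,p_nq_n|d_n|^2\ge|d_n|^2/7.\tag{S6}$$

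A monotone quantity of this kind was used for the Thue–Morse drive in Ref. [12].

Now take $R_n=D_n$. The sine of the angle between two lines obeys the triangle inequality, so $\kappa|x|\le|v_n\times x|+|v_{n+1}\times x|$. By (S5), both $\kappa|x_n|$ and $\kappa|x_{n+1}|$ are at most $\frac13|d_{n-1}|+\frac32|d_n|+\frac12|d_{n+1}|$. The Cauchy–Schwarz inequality and (S6) then give

$$\kappa^2W_{n+2}\le\kappa^2W_{n+1}\le21\,(W_{n-1}-W_{n+2}).$$

It follows that $\|M_n\|\le C(1+\kappa^2/21)^{-n/6}\le C\,L_n^{-\kappa^2/64}$.

For a general $N$, take the greedy expansion $N=L_{n_1}+L_{n_2}+\cdots$ with $n_1>n_2>\cdots$. Equation (S1) gives

$$\sum_{j<N}D(U(j))=\sum_iL_{n_i}D_{n_1}\cdots D_{n_{i-1}}M_{n_i}.\tag{S7}$$

Bounding this sum by a geometric series proves Result 1.

## III. Calculation of the evolution operators on small momentum cells

From now on $T\to0$, all generations are $O(T^{-2})$, and $k$ lies in a fixed closed interval $J\subset(0,\pi)$. On $J$, both $\kappa/T^2$ and $|E_k'|=|\bar h|\sin k/E_k$ are bounded above and below. We fix $\delta>0$ and set

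$$\lambda=\ln(1/T),\qquad\rho=\lambda^{-2},\qquad\epsilon=T^{1/10}.$$

Positive constants $c,C$ may depend on $J,\delta,s$ and the fields, but not on $T$ or the generation.

**Early times.** For vectors $x,y$, the Trotter bound reads $|e^xe^y-e^{x+y}|\le|x\times y|$. Consecutive vectors $T(F_n\mathbf h^A+F_{n-1}\mathbf h^B)$ have cross product $\pm T^2\mathbf h^A\times\mathbf h^B$. Induction therefore gives $V_n=\exp(TL_n\mathbf h)+O(T^2L_n+TG^{-n})$, and hence

$$U(N)=\exp(NT\mathbf h)+O(T+NT^2).\tag{S8}$$

Let $n_0$ be the first generation with $L_{n_0}\ge T^{-3/2}$. Averaging (S8) shows that $M_{n_0-1}$ and $M_{n_0}$ equal $P_{\mathbf e}+O(T^{1/2})$. Since (S4) does not amplify errors,

$$M_nx=(x\cdot\mathbf e)\,u_n+O(T^{1/2}|x|)\quad(n\ge n_0-1),\qquad u_n\equiv M_n\mathbf e.\tag{S9}$$

Below, $d_n$ and $W_n$ refer to the sequence $u_n$.

Both pulses satisfy $U_{A/B}^{-1}\partial_kU_{A/B}=T\partial_k\mathbf h+O(T^2)$. The product rule and (S9) then give

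$$V_n^{-1}\partial_kV_n=TL_n\big[E_k'\,u_n+O(T^{1/2})\big].\tag{S10}$$

The product rule also gives $|\partial_k^lV_n|\le C(1+TL_n)^l$ for $l=1,2$, and $|\partial_ku_n|\le C(1+TL_n)$. Equation (S10) says that the time average we want is also the velocity of the curve $k\mapsto V_n$.

**Cells.** For each $n\ge n_0$, divide $J$ into cells of length between $1/(\epsilon TL_n)$ and $2/(\epsilon TL_n)$. Cutting an expanding curve into short pieces is a standard device in hyperbolic dynamics [13].

Let $\ell=\lceil4\ln(1/\epsilon)/\ln G\rceil$. We call a cell *quiet* if $|d_i|\le\epsilon^4$ throughout it, for all $n-\ell\le i\le n+2$. We call it *active* if $W_n\ge\delta^2$ somewhere in it.

If a cell is not quiet, the derivative bounds show that one of these $|d_i|$ exceeds $\epsilon^4/2$ on a fraction $c\epsilon^5$ of it. By (S6), $\sum_i|d_i|^2\le7$ for every $k$. The union $J_n^*$ of the cells that are not quiet therefore satisfies

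$$\sum_n|J_n^*|\le C\ell\epsilon^{-13}\le C\lambda T^{-1.3}.\tag{S11}$$

**Form of a quiet active cell.** On such a cell, for $n-1\le i\le n+2$,

$$u_i=u+O(\epsilon^2),\qquad V_i=\exp(\theta_i\hat u)+O(\epsilon^2),\qquad\theta_{i+1}=\theta_i+\theta_{i-1}.\tag{S12}$$

Here $u=|u|\hat u$ is a constant vector in the $xz$ plane, with $|u|\ge\delta/2$. As $k$ crosses the cell, $(\theta_{i-1},\theta_i)$ moves uniformly along a straight segment of slope $G$, whose length lies between $c/\epsilon$ and $C/\epsilon$. The estimate for $V_i$ also holds after one derivative with respect to arclength.

To prove this, note that $u_{n-\ell}$ varies by $O(G^{-\ell}/\epsilon)=O(\epsilon^3)$ over the cell. By (S5), all the $u_i$ are then within $O(\epsilon^3)$ of one vector $u$, and $v_i\times u=O(\epsilon^3)$. This gives the stated form of $V_{n-1}$ and $V_n$ at one point $k_*$.

The cell has length $O(\epsilon^4)$, so the bracket in (S10) is $E'_{k_*}u+O(\epsilon^3)$. We integrate this unitary evolution across the cell and use $L_n/L_{n-1}=G+O(T^3)$. This gives (S12) for $i=n-1,n$, and the other two cases follow by multiplication. Finally, (S3) at a point where $\sin\theta_n=1$ gives $\hat y\cdot\hat u=O(\epsilon^2)$. We may therefore place $u$ in the plane.

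**Two properties of the segment.**

(E1) Let a function on the torus $(\mathbb R/2\pi\mathbb Z)^2$ be smooth on each of a bounded number of convex polygons, with value and gradient bounded by $B$. Then its mean along the segment equals its torus mean up to $O(B\lambda\epsilon)$.

To see this, integrate the function over one turn around the torus. The result has variation $O(B)$ as a function of the starting point. Koksma's inequality bounds the error by the variation times the discrepancy, and $m$ consecutive multiples of $G$ modulo 1 have discrepancy $O(m^{-1}\ln m)$ [14].

(E2) Two points of $\pi\mathbb Z^2$ at distance $t>0$ have coordinates transverse to the segment that differ by at least $c/t$. This follows from $|p^2+pq-q^2|\ge1$ for integers $(p,q)\ne0$. Thus the segment passes within $O(\rho)$ of only $O(\rho/\epsilon)$ lattice points. Only $O(1)$ of these have a transverse coordinate in a given interval of length $\epsilon$.

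## IV. Reduction of the dynamics to a sequence of projections

The common axis of $V_{j-1}$ and $V_j$ becomes ambiguous when both are near $\pm1$. These are the conical points of the trace map, which are also central to the analysis of the weakly coupled Fibonacci Schrödinger operator [15]. Near them we will use the axis with which the pair is going to leave.

Write $V_j=\pm\exp w_j$ with $|w_j|\le\pi/2$, and set

$$a_j=\frac{Gw_j+w_{j-1}}{\sqrt{1+G^2}},\qquad b_j=\frac{Gw_{j-1}-w_j}{\sqrt{1+G^2}},\qquad b_j\times a_j=w_{j-1}\times w_j.$$

The vectors $w_j$ and $v_j$ are collinear, with $|v_j|\le|w_j|\le\pi|v_j|/2$. So all cross products among $w_{j-1},w_j,w_{j+1}$ are $O(\kappa)$, and $|b_j\times a_j|\ge\kappa$.

We say that generation $j$ is *in the box* if $|a_j|,|b_j|\le\rho$. If $j$ or $j+1$ is in the box, all three $w$'s are $O(\rho)$. Every nonlinear term of the Baker–Campbell–Hausdorff series contains $w_{j-1}\times w_j$. Hence $w_{j+1}=w_j+w_{j-1}+O(\kappa)$, or

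$$a_{j+1}=Ga_j+O(\kappa),\qquad b_{j+1}=-b_j/G+O(\kappa).\tag{S13}$$

Define $\xi_j=b_j$ if $|b_j|>\max(|a_j|,\rho)$, and $\xi_j=a_j$ otherwise. Let $\Pi_j=P_{\xi_j}$, and measure the step $j\to j+1$ by

$$\vartheta_j=\|\Pi_{j+1}-\Pi_j\|+\|\Pi_{j+1}(D_j-1)\|.$$

The first term is the sine of the angle between $\xi_j$ and $\xi_{j+1}$. The second is at most $C\kappa/|\xi_{j+1}|$. By (S13), there are three kinds of step:

- *Regular*, when $j+1$ is outside the box. Then $|\xi_j|,|\xi_{j+1}|\ge\rho/2$ and $\vartheta_j\le C\kappa/\rho^2$.
- *Entry*, when $j$ is outside and $j+1$ is inside. Then $\xi_j=b_j$, $\xi_{j+1}=a_{j+1}$ and $\vartheta_j\le C\kappa/(\rho|a_{j+1}|)$.
- *Interior*, when both are inside. Then $\vartheta_j\le C\kappa/|a_{j+1}|$.

**The small denominator.** On any interval of length $1/(TL_j)$,

$$\int\mathbf 1[\,j+1\text{ in the box},\ W_j\ge\delta^2\,]\,\frac{dk}{|a_{j+1}|}\le\frac{C\lambda}{TL_j}.\tag{S14}$$

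To prove this, consider a point where the indicator is 1. Running (S1) backwards gives $|v_{j-i}|\le CG^i\rho$, and (S5) gives $|d_i|\le\frac23|d_{i-1}|+2|v_i|$. Together these show that $d_{j-1}$ and $d_j$ tend to zero uniformly. So $u_{j-1},u_j,u_{j+1}$ agree up to $o(1)$ and have length at least $\delta-o(1)$.

Equation (S10) now gives $|\partial_ka_{j+1}|\ge cTL_j$, while the second derivative nearby is $O(T^2L_j^2)$. One component of $a_{j+1}$ is thus monotonic, with slope at least $cTL_j$, within a distance $c/(TL_j)$ of the point. A bounded number of such neighborhoods cover the domain of integration. Since $|a_{j+1}|\ge\kappa$ in the box, each contributes $O(\lambda/(TL_j))$. This proves (S14).

Let $\langle\cdot\rangle$ denote the mean over a cell of generation $n$, and let $j=n$ or $n+1$. On every cell, (S14) gives

$$\langle\vartheta_j\,\mathbf 1[W_j\ge\delta^2]\rangle\le C\kappa\lambda^4.\tag{S15}$$

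On a quiet active cell, (E2) limits the number of visits to the box. Using (S14) with $\delta/3$ in place of $\delta$, we get

$$\big\langle\mathbf 1[\,j+1\text{ in the box}]\;\kappa/|a_{j+1}|\big\rangle\le C\kappa\lambda\rho=C\kappa/\lambda.\tag{S16}$$

**The projected average.** Define

$$y_j=G^{-j}(L_ju_j+G^{-1}L_{j-1}u_{j-1}),\qquad Z_j=\Pi_jy_j.$$

Then $|Z_j|^2\le|y_j|^2\le W_j$, and $y_{j+1}-y_j=G^{-j-1}L_{j-1}(D_j-1)u_{j-1}$. Consequently $|Z_{j+1}-\Pi_{j+1}Z_j|\le\mathrm{err}_j(u)\le2\vartheta_j$, where

$$\mathrm{err}_j(x)=|\Pi_{j+1}(1-\Pi_j)x_j|+|\Pi_{j+1}(1-\Pi_j)x_{j-1}|+|\Pi_{j+1}(D_j-1)x_{j-1}|.$$

These errors are negligible even when summed over all generations:

$$\sum_j\int_J\mathbf 1[W_j\ge\delta^2]\;\mathrm{err}_j(u)\,dk=O(1/\lambda).\tag{S17}$$

Indeed, cells that are not quiet contribute $O(T^{0.7}\lambda^5)$, by (S11) and (S15). Inactive cells contribute nothing. On a quiet active cell, $u_{j-1}$ and $u_j$ lie along $\hat u$ up to $O(\epsilon^2)$, and $\Pi_i=P_u+O(\epsilon^2/\rho)$ whenever $|\xi_i|\ge\rho/2$.

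For a rank-one projector $\Pi$ and a rotation $D$, we have $\|\Pi(D-1)\Pi\|=\frac12\|\Pi(D-1)\|^2$. A regular step therefore has $\mathrm{err}_j\le C\vartheta_j(\epsilon^2/\rho+\vartheta_j)$. At an entry step, the first two terms are at most $C\vartheta_j\epsilon^2/\rho$. All remaining terms are at most $C\kappa/|a_{j+1}|$, with $j+1$ in the box. By (S15) and (S16), the cell mean is $O(\kappa/\lambda)$. Summing over $O(T^{-2})$ generations proves (S17).

## V. Calculation of the rate of the jumps

Let $f$ be a fixed smooth function on $\mathbb R^3$ that vanishes for $|z|<\delta$. With $Y_\chi$ the rotation by $\chi$ about $\hat y$, define the principal value integral

$$\mathcal Lf(z)=\mathrm{p.v.}\!\int_{-\pi/2}^{\pi/2}\big[f(\cos\chi\,Y_\chi z)-f(z)\big]\frac{d\chi}{\sin^2\chi}.$$

This function is continuous and also vanishes for $|z|<\delta$. We will show that on a quiet active cell

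$$\sum_{j=n,n+1}\big\langle f(\Pi_{j+1}Z_j)-f(Z_j)\big\rangle=\frac{4\kappa\ln G}{\pi^2}\,\mathcal Lf(u)+O(\kappa/\lambda).\tag{S18}$$

The relative variation of $\kappa$ over a cell is $O(\epsilon^4)$ and can be ignored.

Interior steps contribute $O(\kappa/\lambda)$, by (S16). For the other steps, $Z_j=u+O(\epsilon^2/\rho)$. The increment of $f$ is exactly $\Phi(Z_j,\tau)$, where

$$\tau=\frac{\xi_j\times\xi_{j+1}}{\xi_j\cdot\xi_{j+1}},\qquad\Phi(z,\tau)=f\Big(\frac{z+\tau\times z}{1+|\tau|^2}\Big)-f(z).$$

For bounded $z$,

$$|\Phi|+|\partial_z\Phi|+|\tau||\partial_\tau\Phi|\le C\min(|\tau|,1)\le C\vartheta_j.\tag{S19}$$

**Regular steps.** For the commuting operators $\exp(\theta_i\hat u)$, a bounded number of straight lines on the torus decide the branch of each $w$, the choice of each $\xi$, and membership of the box. The true operators make the same choices outside strips of width $O(\epsilon^2)$ around these lines. By (E1), regular steps within the strips contribute $O(\kappa\epsilon\lambda^C)$.

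Outside the strips, we evaluate the numerator of $\tau$ with (S2), (S3) and (S12). We evaluate the denominator, whose magnitude is at least $c\rho^2$, with (S12). The result is

$$\tau=(-1)^j\kappa\,\big[\Psi(\theta_{j-1},\theta_j)+O(\epsilon^2\lambda^C)\big].$$

The function $\Psi$ depends on $\hat u$ but not on $j$. Extended by zero outside the regular region, it satisfies the conditions of (E1) with $B=\lambda^C$.

Now $\Phi(z,\tau)=\nabla f(z)\cdot(\tau\times z)+O(|\tau|^2)$. The regular steps therefore contribute $(-1)^j\kappa$ times a number independent of $j$, up to $O(\kappa\epsilon\lambda^C)$. The contributions of $j=n$ and $j=n+1$ cancel to this accuracy.

**Entry steps.** Consider one passage of the segment $(\theta_{j-1},\theta_j)$ near a point of $\pi\mathbb Z^2$. Let $t$ and $\beta$ be the coordinates along and across the segment, measured from that point, so that $\beta$ is constant. Up to $O(\epsilon^2)$ in value and in $t$ derivative,

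$$a_j=t\hat u,\qquad b_j=\beta\hat u,\qquad a_{j+1}=Gt\hat u.$$

An entry occurs for $\rho<|\beta|\le G\rho$ and $|t|\le\rho/G$, with boundaries uncertain by $O(\epsilon^2)$. By (E2), only $O(1)$ passages have an ambiguous $\beta$ or are cut by an end of the cell. By (S14), they contribute $O(\kappa\epsilon\lambda^3)$ to the mean.

Put $g(t)=b_j\cdot a_{j+1}/G$, so that $g=\beta t+O(\epsilon^2)$ and $g'=\beta+O(\epsilon^2)$. Equations (S13) and (S3) give

$$b_j\times a_{j+1}=G\,w_{j-1}\times w_j+O(\kappa\rho)=\pm G\kappa\,[\hat y+O(\rho)],$$

with a fixed sign during the passage. We may replace $\tau$ by $\pm\kappa\hat y/g$ and $Z_j$ by $u$. By (S19) this costs $O(\rho\vartheta_j)$, whose mean is $O(\kappa/\lambda)$ by (S16).

We now use the exact function $g=\kappa x$ as the integration variable, so that the position of its zero need not be known. The range of $x$ is $|x|\le|\beta|\rho/(G\kappa)$, up to a relative error $O(\epsilon^2/\rho^2)$. The part of $\Phi(u,\hat y/x)$ that is even in $x$ is $O(x^{-2})$. Hence

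$$\int\Phi(u,\pm\kappa\hat y/g)\,dt=\frac\kappa{|\beta|}\;\mathrm{p.v.}\!\int_{-\infty}^\infty\Phi(u,\hat y/x)\,dx+O(\kappa\epsilon^2\lambda^C).$$

Since $u\perp\hat y$, the substitution $x=\cot\chi$ turns the last integral into $\mathcal Lf(u)$.

It remains to sum $1/|\beta|$ over the passages. The lattice points have density $1/\pi^2$. Applying (E1) to the function $G/(2\rho|\beta|)$ on the entry region, we find that the sum per unit length is

$$\frac2{\pi^2}\int_\rho^{G\rho}\frac{d\beta}\beta+O(\epsilon\lambda^C)=\frac{2\ln G}{\pi^2}+O(\epsilon\lambda^C).$$

Adding the two values of $j$ proves (S18).

**Summing over generations.** We apply (S18) to the generations $n_0,n_0+2,\ldots$ and make the following replacements.

- Equation (S17) lets us replace $\Pi_{j+1}Z_j$ by $Z_{j+1}$.
- Cells that are not quiet are negligible, by (S11) and (S15). On inactive cells, $f$ and $\mathcal Lf$ vanish.
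- On the remaining cells, $\mathcal Lf(u)=\langle\mathcal Lf(Z_n)\rangle+o(1)$, because the box occupies a vanishing fraction of the cell.
- By (S8), $Z_{n_0}=\mathbf e_k+o(1)$ outside the box, which occupies a vanishing fraction of $J$.

Since $2\kappa/\pi=T^2\gamma_k[1+O(T^2)]$, we obtain, uniformly in $n$,

$$\int_J[f(Z_n)-f(\mathbf e_k)]\,dk=\frac{2T^2\ln G}\pi\sum_{\substack{n_0\le j<n\\ j-n_0\ \mathrm{even}}}\int_J\gamma_k\,\mathcal Lf(Z_j)\,dk+o(1).\tag{S20}$$

To solve this equation, let $\zeta(z)=z\cdot\hat z+i\,z\cdot\hat x$, which $Y_\chi$ multiplies by $e^{i\chi}$. Let $\Theta$ be a smooth step that rises from 0 at $-2$ to 1 at $-1$. For $p\ge0$, integer $m$ and large $\Lambda$, choose

$$f=\Theta(\Lambda^{-1}\ln|\zeta|)\,|\zeta|^pe^{im\arg\zeta}.$$

A jump changes the factor $\Theta$ by at most $C|\ln\cos\chi|/\Lambda$, which is integrable against $d\chi/\sin^2\chi$. So $\mathcal Lf=-\pi\psi f+O(1/\Lambda)$ on the unit ball, where

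$$\psi(p,m)=\frac1\pi\int_{-\pi/2}^{\pi/2}\frac{1-\cos^p\chi\,\cos m\chi}{\sin^2\chi}\,d\chi.$$

In particular $\psi(1,1)=1$ and, by Fejér's integral, $\psi(0,2l)=2|l|$ for integer $l$.

On a short interval $J$, Eq. (S20) is thus a closed linear equation for the mean of $f(Z_n)$. Its error is $O(1/\Lambda+|J|)+o(1)$, where the constant in the first term does not depend on $\Lambda$ or on the length of $J$. When $nT^2\ln G\to s$, Gronwall's inequality shows that this mean is $f(\mathbf e_k)e^{-\gamma_ks\psi}$, with an error of the same order. Longer intervals are treated by subdivision.

The case $p=m=0$ shows that the set where $|\zeta(Z_n)|<e^{-2\Lambda}$ has measure $O(1/\Lambda)+o(1)$. Hence

$$\lim_{\delta\to0}\,\limsup_{T\to0}\,\big|\{k\in J:\ |\zeta(Z_n)|<\delta\}\big|=0,\tag{S21}$$

and the cutoff $\Theta$ can be removed. Let $\varphi_n=\arg\zeta(Z_n)-\arg\zeta(\mathbf e_k)$. We conclude that

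$$|\zeta(Z_n)|^p\,e^{im\varphi_n}\longrightarrow e^{-\gamma_ks\,\psi(p,m)}\tag{S22}$$

weakly, that is, after integration over $k$ against any bounded function.

## VI. Calculation of the observables at typical instants

Let $L_n\le N<L_{n+1}$, so that $nT^2\ln G\to s$. For functions of $k$, the symbol $o(1)$ now means convergence to zero in measure.

For $j\le n$ we have $W_j\ge|Z_n|^2$. By (S21), the indicators in (S15) and (S17) therefore equal 1 for all these $j$, outside a set of arbitrarily small measure. It follows that

$$\sum_{n_0\le j\le n}\mathrm{err}_j(u)=o(1),\qquad\sum_{n-2T^{-3/2}\le j\le n}\vartheta_j=o(1).\tag{S23}$$

In particular, $Z_j$ is constant up to $o(1)$ over the second range of $j$, and also at $j=n+1$.

**The mean.** By (S11), some generation $n'$ between $n-2T^{-3/2}$ and $n-T^{-3/2}$ has $|J^*_{n'}|\to0$. At this generation, (S12) gives $W_{n'}=|Z_{n'}|^2+o(1)$ and $\hat y\cdot Z_{n'}=o(1)$. Since $W_{n+1}\ge|Z_{n+1}|^2=|Z_{n'}|^2+o(1)$, we find

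$$W_{n'}-W_{n+1}=o(1).\tag{S24}$$

By (S6), all the defects $d_{n'},\ldots,d_n$ are $o(1)$, so $u_n=y_n+o(1)$. Also $|y_n|^2\le W_n=|\Pi_ny_n|^2+o(1)$. Thus $u_n=Z_n+o(1)$, and this vector lies in the $xz$ plane up to $o(1)$.

By (S5), for each fixed $l\geq0$ both $u_{n-l}$ and $D_{n-l}u_n$ equal $u_n+o(1)$. The terms of (S7) with $n_i<n-l$ have total weight $O(G^{-l}N)$. With (S9), this gives

$$\frac1N\sum_{j<N}D(U(j))\,\mathbf o=(\mathbf o\cdot\mathbf e)\,Z_n+o(1).\tag{S25}$$

Equation (S22) with $p=m=1$ says that $Z_n\to e^{-\gamma_ks}\mathbf e_k$ weakly. Letting $J$ exhaust $(0,\pi)$, we find that the time average of $Q$ tends to $Q_s$.

**The variance.** Fix a second momentum $\tilde k\in J$, and mark its quantities with a tilde. All bounds below are uniform in $\tilde k$. The tensor

$$X_i=L_i^{-1}\sum_{j<L_i}D(U(j))\mathbf e\otimes D(\tilde U(j))\tilde{\mathbf e}$$

obeys (S4) with $R_i=D_i\otimes\tilde D_i$, and it has the same derivative bound in $k$ as $u_i$. We now require a quiet cell to be quiet for $X$ as well. The bound (S11) is unchanged.

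On a quiet active cell of generation $j$, the tensors $X_{j-1}$ and $X_j$ equal a constant $X_*$ up to $O(\epsilon^3)$. By (S5), $(D_j\otimes\tilde D_j)X_*=X_*+O(\epsilon^3)$ throughout the cell. Compare two points where $\theta_j=0$ and $\theta_j=\pi/2$ modulo $\pi$. There $D_j$ equals $1$ and $2P_u-1$ up to $O(\epsilon^2)$, while $\tilde D_j$ is the same. Subtracting gives $(1-P_u)X_*=O(\epsilon^2)$, where operators without a tilde act on the first factor.

This alignment is all that the proof of (S17) required of the sequence. Hence $\sum_{n_0\le j\le n}\mathrm{err}_j(X)=o(1)$.

Let $B_j=\max_{i=j-1,j}|\Pi_jX_i-Z_j\otimes\tilde u_i|$. For $i=j-1,j$,

$$\Pi_{j+1}X_i-Z_{j+1}\otimes\tilde u_i=\Pi_{j+1}(\Pi_jX_i-Z_j\otimes\tilde u_i)+\Pi_{j+1}(1-\Pi_j)X_i-(Z_{j+1}-\Pi_{j+1}Z_j)\otimes\tilde u_i.$$

For $i=j+1$, the left side is $p_j$ times its value at $i=j$, plus $q_j\tilde D_j$ times its value at $i=j-1$, plus $q_j\tilde D_j\Pi_{j+1}(D_j-1)X_{j-1}$. Therefore

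$$B_{j+1}\le B_j+\mathrm{err}_j(X)+\mathrm{err}_j(u).$$

Since $B_{n_0}=O(T^{1/2})$ by (S8), we have $\max_{n_0\le j\le n+1}B_j=o(1)$.

Next choose a generation $n''$ between $n-T^{-3/2}$ and $n-T^{-3/2}/2$ at which the cells that are not quiet have vanishing measure. Let $W^X$ be the monotone quantity of the sequence $X$. The alignment at $n''$, together with (S23) and with (S24) at $\tilde k$, gives

$$W^X_{n''}=|Z_{n''}|^2\,\tilde W_{n''}+o(1)=|Z_n|^2\,\tilde W_n+o(1)$$

in measure on $J\times J$. For $j=n$ and $n+1$, the components $\Pi_jX_i$ alone contribute this same amount to $W^X_j$. Since $W^X$ cannot increase, the other components are $o(1)$, and so are the defects of $X$ from $n''$ to $n$. Thus $X_n=Z_n\otimes\tilde Z_n+o(1)$.

Finally, $E_k$ is strictly monotonic. For $k\ne\tilde k$, all oscillating terms in $D(U(j))\mathbf o\otimes D(\tilde U(j))\tilde{\mathbf o}$ therefore average out by generation $n_0-1$, as in (S9). The argument for (S25) then gives

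$$\frac1N\sum_{j<N}D(U(j))\mathbf o\otimes D(\tilde U(j))\tilde{\mathbf o}=(\mathbf o\cdot\mathbf e)(\tilde{\mathbf o}\cdot\tilde{\mathbf e})\,Z_n\otimes\tilde Z_n+o(1).$$

We contract with $\mathbf r\otimes\tilde{\mathbf r}$ and integrate over both momenta. The time average of $Q^2$ then tends to $Q_s^2$, which completes the proof of Result 2.

## VII. Does the system also heat up at the Fibonacci instants?

Let $N=L_n$. By approximation, we may take $\mathbf r_k$ and $\mathbf o_k$ to be smooth and supported in $J$. Equation (S10) gives

$$(TL_n)^{-1}\partial_k(D_n\mathbf o)=-2E_k'\,u_n\times D_n\mathbf o+O(T^{1/2}).$$

Fix $l$ and $\delta$, and take the scalar product with $(u_{n-l}\times\mathbf r)/[E_k'(|u_{n-l}|^2+\delta^2)]$. The derivative of this vector is $O(TL_nG^{-l})$. We integrate by parts and use $u_{n-l}=u_n+o(1)=Z_n+o(1)$. This yields

$$\int_J\frac{|Z_n|^2}{|Z_n|^2+\delta^2}\;\mathbf r\cdot(1-\Pi_n)D_n\mathbf o\;dk=O(G^{-l})+o(1).$$

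Now let $T\to0$, then $l\to\infty$, and then $\delta\to0$ using (S21). We find that $(1-\Pi_n)D_n$ does not contribute to $Q(N)$. Moreover, $D_nu_n=u_n+o(1)$ implies $\Pi_nD_n=\Pi_n+o(1)$. Hence

$$Q(N)=\int\frac{dk}{2\pi}\;\mathbf r\cdot\Pi_n\mathbf o+o(1).$$

Up to $o(1)$, $\Pi_n$ projects on $\cos\varphi_n\,\mathbf e+\sin\varphi_n\,\mathbf e^\perp$. Equation (S22) with $p=0$ and $m=2$ now gives Eq. (10).

It remains to identify this direction with the axis of $V_n$. Where $|u_n|\ge\delta$, the curve $V_n$ has speed at least $cTL_n$ and second derivative $O(T^2L_n^2)$. Within this set, the momenta with $|v_n|<\alpha$ therefore have measure $O(\alpha)$. Since $v_n\times u_n=o(1)$, the axis of $V_n$ agrees in measure with the direction of $Z_n$.

By (S22), $e^{2il\varphi_n}\to e^{-2|l|\gamma_ks}$ weakly for every integer $l$. These are the Fourier coefficients of the Cauchy distribution of half-width $\gamma_ks$, wrapped modulo $\pi$. This proves Result 3, and shows that the chain does not reach the ITE along the Fibonacci instants in the limit (6).
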